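\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the strongly damped wave equation with singular potential:\\
a sharp criterion for strict separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the strongly damped wave equation with a potential defined only on
a bounded convex set $K\subset\R^N$. For general constraints of this kind,
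global solutions are known only in a relaxed sense, in which the reaction is a
measure and the velocity may jump. We prove that, for regular data of any size
and in every space dimension, the solution never reaches $\partial K$ if the
repulsive force is not integrable near $\partial K$. The solution is then global
and strong, it is unique among relaxed solutions, and in the autonomous
dissipative case it is separated from $\partial K$ uniformly in time. For scalar
equations the criterion is exact: all regular data generate global strong
solutions if and only if the potential diverges, however slowly, at both ends
of its domain.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35L71, 35B44, 35B65, 35A02, 74D10.

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a smooth bounded domain. We are concerned
with the equation
\begin{equation}\label{eqin}
 u_{tt}+\alpha u_t-\Delta u_t-\Delta u+f(u)-\lambda u=g,\qquad f=\nabla F,
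\end{equation}
under homogeneous Dirichlet or Neumann conditions. Here $\alpha,\lambda\ge0$,
$g$ is a given force, and $u$ takes values in $\R^N$. The convex function $F$ is
\emph{singular}: it is defined only on a bounded open convex set $K\subset\R^N$
of admissible states. Arbitrary positive coefficients in front of $u_{tt}$,
$\Delta u_t$ and $\Delta u$ can be reduced to $1$ by scaling, so the inertia is
not assumed to be small.

For $N=1$ and $K=(-1,1)$, equation \eqref{eqin} describes a Kelvin--Voigt
membrane between two repelling walls. It also governs the order parameter in
Fr\'emond's theory of phase transitions with microscopic accelerations
\cite{BL,Fr}, where $\pm1$ are the pure phases. Vector-valued constraints arise
for mixtures, where $K$ is a simplex, and for liquid crystals, where $K$ is the
set of physical $Q$-tensors \cite{BM}.

The main question is whether $u$ stays at a positive distance from $\partial K$.
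If this \emph{strict separation} holds, the singularity of $f$ is never seen and
the problem is semilinear in the classical sense. The difficulty comes from
inertia, as one sees from the spatially homogeneous equation
\begin{equation}\label{toy}
 u''+f(u)=0 .
\end{equation}
Here $\frac12|u'|^2+F(u)$ is constant. If $F$ is bounded, a fast solution hits
$\partial K$ with nonzero speed, whereas a potential diverging at $\partial K$
stops every solution. For \eqref{eqin}, however, only the \emph{integral} of the
energy density is controlled, and this does not prevent contact on a small set.
The literature has dealt with the problem in three ways.
\begin{enumerate}
\item[{\bf(A)}] Taking $f$ smooth on the whole space. For $d\le3$, Webb \cite{We}
proved global existence and uniqueness of strong solutions with no growth
restriction; see \cite{KZ1,KZ2,PZ} for energy solutions and attractors. The
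argument for strong solutions rests on an $H^2$ bound, which makes $u$ bounded,
but does not keep it away from $\partial K$. Combined with
$F(u)\in L^1(\Omega)$, the resulting H\"older continuity excludes contact for
$d=3$ only if $F$ grows as fast as $\dist(\cdot,\partial K)^{-6}$.
\item[{\bf(B)}] Assuming that the inertia is small. This is how Grasselli,
Miranville, Pata and Zelik \cite{GMPZ} obtained strong solutions to a weakly
damped phase-field system with singular potential.
\item[{\bf(C)}] Relaxing the constraint. Bonetti, Rocca, Scala and Schimperna
\cite{BRSS} proved global existence for the scalar equation, with an arbitrary
singular potential and data of finite energy, in a weak formulation where $f(u)$
is replaced by a measure; see \cite{SS} for the Cahn--Hilliard analogue. The
velocity of these solutions may jump, and uniqueness is not expected in general.
\end{enumerate}
The closest work to ours is \cite{BRSS}. To our knowledge, it has remained open
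for which potentials the relaxation {\bf(C)} is really needed, that is, when
Webb's theorem survives in the presence of a constraint. In particular, global
strong solvability for large data was unknown for $F(u)=-\ln(1-u^2)$.

We answer this question for regular data, in every space dimension. For $N=1$
the answer is the same as for \eqref{toy}: contact is impossible if and only if
$F$ is unbounded at both ends of $K$. For $N\ge1$ we exclude contact whenever
$|f|$ is bounded below by a non-integrable function of the distance from
$\partial K$. No upper bound on $f$ or $Df$ and no smoothness of $\partial K$ are
required.

The linear part of \eqref{eqin} is, up to a bounded term, the product of a heat
operator and of $\partial_t+1$. Our proof uses this factorization in both
orders. The two resulting systems give a pointwise energy inequality, which
shows that $u$ is continuous up to a hypothetical first contact time. Near a
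contact point, one system forces the heat-kernel averages of the distance from
the barrier to be small. The average repulsion is then so large that, by the
other system, the solution must be moving away from the barrier.

Some ingredients come from earlier work. The unknown $u_t+u$ appears in
\cite{Kh}, and the multiplier $u_t-\Delta u$ in \cite{KZ2}. Integrating in time to obtain an
elliptic inequality is a device from reaction-diffusion systems with control of
mass \cite{FMT,Pi}. Our weak-strong uniqueness proof is a relative energy
argument in the sense of \cite{Da}.

Section~\ref{sec:main} contains the hypotheses and the statements. In
Section~\ref{sec:formal} we explain the mechanism on a one-sided model, and in
Section~\ref{sec:global} we prove global existence. Section~\ref{sec:more} treats
large times, weak-strong uniqueness and the necessity of the criterion.

\section{Assumptions and main results}\label{sec:main}

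We set $H=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$,
and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We let $V=H^1_0(\Omega)$ in
the Dirichlet case and $V=H^1(\Omega)$ in the Neumann case. The operator $A$ is
$-\Delta$ with the chosen boundary condition and domain $D(A)\subset H^2(\Omega)$.
The same symbols are used for scalar and vector-valued functions, and
$Q_T=\Omega\times(0,T)$. The problem reads
\begin{equation}\label{eq}
 u_{tt}+\alpha u_t+Au_t+Au+f(u)-\lambda u=g,\qquad u(0)=u_0,\quad u_t(0)=u_1 .
\end{equation}

We use the following classical facts on $S(s)=e^{-sA}$; see \cite[Ch.~3]{Dav} for
the kernel bounds. The semigroup has a symmetric kernel $G(s,x,y)$, continuous
on $(0,\infty)\times\Ob\times\Ob$, such that
\begin{equation}\label{kernel}
 0\le G(s,x,y)\le c\,(1+s^{-d/2})\,e^{-|x-y|^2/(cs)},\qquad
 \int_\Omega G(s,x,y)\dd y\le1 .
\end{equation}
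Moreover, $S(s)\chi\to\chi$ uniformly as $s\downarrow0$ if $\chi\in C(\Ob)$, with
$\chi=0$ on $\partial\Omega$ in the Dirichlet case. Duhamel integrals of bounded
functions are continuous in $(x,t)$, so Duhamel's formula can be evaluated at
every point.

Our first assumption is
\begin{equation}\label{hp:F}
 \begin{gathered}
 K\subset\R^N\text{ is bounded, open and convex},\quad 0\in K,\\
 F\in C^3(K)\text{ is convex},\quad F(0)=0,\quad f(0)=0 .
 \end{gathered}
\end{equation}
The last two conditions are a normalization, since an affine part of $F$ only
changes $g$. We put $\delta(y)=\dist(y,\partial K)$ and $R=\sup_K|y|$, and we fix
$\rho_0>0$ with $\overline B_{\rho_0}(0)\subset K$. Convexity gives
$f(y)\cdot(y'-y)\le F(y')-F(y)$. Taking $y'=0$, and then $|y'|=\rho_0$, we obtain
\begin{equation}\label{conv}
 0\le F(y)\le f(y)\cdot y,\qquad \rho_0|f(y)|\le f(y)\cdot y+c\qquad(y\in K).
\end{equation}

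The barrier condition is the following. For every $y_*\in\partial K$ there are
$r>0$ and a nonincreasing function $p:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{hp:B}
 \int_0^1p(s)\dd s=+\infty,\qquad
 |f(y)|\ge p(\delta(y))\quad\text{for all }y\in K\cap B_r(y_*).
\end{equation}

\begin{remark}\label{rem:B}
If $N=1$, condition \eqref{hp:B} holds if and only if $F$ tends to $+\infty$ at
both endpoints of $K$. Indeed, near the right endpoint $b$ one can take
$p(s)=f(b-s)$, and the converse follows by integration. For $N>1$, the condition
holds with $p(s)\sim c/s$ for $-\ln(1-|y|^2)$ on the unit ball, for the
logarithmic barrier of a polytope, and for the Ball--Majumdar potential
\cite{LXZ}. It fails for the Flory--Huggins potential, which is bounded.
\end{remark}

On the data we assume
\begin{equation}\label{hp:data}
 \begin{gathered}
 g\in L^\infty(\Omega\times(0,\infty)),\qquad u_1\in V\cap L^\infty(\Omega),\\
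 u_0\in D(A),\qquad Au_0\in L^\infty(\Omega),\qquad u_0(\Ob)\subset K .
 \end{gathered}
\end{equation}
The last condition makes sense because $u_0$ is continuous by elliptic regularity.

\begin{definition}
A \emph{strong solution} on $[0,T]$ is a function
$u\in H^2(0,T;H)\cap H^1(0,T;D(A))$ which is continuous on $\Ob\times[0,T]$, takes
all its values in $K$, and satisfies \eqref{eq} almost everywhere.
\end{definition}

By compactness, a strong solution is strictly separated:
$\min_{\Ob\times[0,T]}\delta(u)>0$. Our main result is the following.

\begin{theorem}\label{teo:main}
Let $d,N\ge1$ and assume \eqref{hp:F}, \eqref{hp:B} and \eqref{hp:data}. Then, for
every $T>0$, problem \eqref{eq} has exactly one strong solution on $[0,T]$.
Moreover, $u_t$ and $\Delta u$ belong to $L^\infty(Q_T)$.
\end{theorem}

In the autonomous dissipative case, separation does not deteriorate with time.

\begin{theorem}\label{teo:unif}
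In addition, let $g$ be independent of $t$, and let $\alpha>0$ in the Neumann case.
There is $\delta_*>0$, independent of $u_0$ and $u_1$, such that
\[
 \liminf_{t\to\infty}\ \min_{x\in\Ob}\ \delta(u(x,t))\ge\delta_* .
\]
Furthermore, $1/\delta(u)$, $u_t$ and $\Delta u$ are bounded on $\Omega\times(0,\infty)$.
\end{theorem}

To compare with approach {\bf(C)}, we introduce
\begin{gather*}
 \calE(v,v_t)=\frac12\|v_t\|^2+\frac12\|\nabla v\|^2+\int_\Omega F(v)-\frac\lambda2\|v\|^2,\\
 B(v,\psi)=(\nabla v,\nabla\psi)+\alpha(v,\psi),\qquad
 \calV=H^1(0,T;H)\cap L^2(0,T;V).
\end{gather*}
For $\psi\in\calV$, the reaction associated with a function $v$ is
\[
 \calR_t(v;\psi)=(u_1,\psi(0))-(v_t(t),\psi(t))
 +\int_0^t\big[(v_t,\psi_t)-B(v_t,\psi)-(\nabla v,\nabla\psi)+(g+\lambda v,\psi)\big].
\]
A strong solution satisfies $\calR_t(u;\psi)=\int_0^t(f(u),\psi)$ and the energy identity
\begin{equation}\label{energy}
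 \calE(u(t),u_t(t))+\int_0^tB(u_t,u_t)=\calE(u_0,u_1)+\int_0^t(g,u_t).
\end{equation}
The next notion is modelled on that of \cite{BRSS}, with the energy inequality
imposed from the initial time.

\begin{definition}
A \emph{relaxed solution} on $[0,T]$ is a function $v\in H^1(0,T;V)$, with values
in $K$ almost everywhere, such that $v(0)=u_0$, $v_t\in L^\infty(0,T;H)$,
$F(v)\in L^\infty(0,T;L^1(\Omega))$, and the following holds for almost every $t$.
The function $v$ satisfies \eqref{energy} with $\le$ in place of $=$, and
\begin{equation}\label{VI}
 \calR_t(v;v-\eta)\ge\int_0^t\!\!\int_\Omega\big(F(v)-F(\eta)\big)
\end{equation}
for every $K$-valued $\eta\in\calV$ with $F(\eta)\in L^1(Q_T)$.
\end{definition}

\begin{theorem}\label{teo:ws}
Under the assumptions of Theorem~\ref{teo:main}, the strong solution is the only
relaxed solution on $[0,T]$.
\end{theorem}

Finally, a bounded potential cannot stop the solution, for either boundary
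condition.

\begin{theorem}\label{teo:contact}
Let $N=1$ and $K=(-1,1)$. Assume \eqref{hp:F}, let $g$ be bounded, and suppose
that $F(1^-)<\infty$. Let $\chi\in C_c^\infty(\Omega)$ satisfy $\chi\ge0$ and
$\max\chi=1$. Then, for all large $\nu$, the solution with $u_0=0$ and $u_1=\nu\chi$
reaches the value $1$ at a time $T_*\le2/\nu$. In particular, there is no strong
solution on $[0,2/\nu]$.
\end{theorem}

The case $F(-1^+)<\infty$ is symmetric. Together with Theorem~\ref{teo:main} and
Remark~\ref{rem:B}, this gives the announced characterization:
\emph{for $K=(-1,1)$, all data \eqref{hp:data} generate global strong solutions if
and only if $F(-1^+)=F(1^-)=+\infty$.}

\section{Formal separation estimate}\label{sec:formal}

This section only illustrates the argument and is not used later. We keep one
wall, drop the lower order terms, and call $\sigma>0$ the distance from the wall:
\begin{equation}\label{model}
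 \sigma_{tt}-\Delta\sigma_t=p(\sigma),\qquad \sigma(0)=\sigma_0,\quad\sigma_t(0)=\sigma_1 .
\end{equation}
We take Neumann conditions and a positive, convex, decreasing $p$. Set
$P(s)=\int_s^1p$ and let $\nu>0$ be a bound for $|\sigma_1|+|\Delta\sigma_0|$.

Integrating \eqref{model} in time and using $p\ge0$, we get
$\sigma_t-\Delta\sigma\ge-\nu$. Hence the present value of $\sigma$ controls its past
averages:
\begin{equation}\label{past}
 S(s)\sigma(t-s)\le\sigma(t)+\nu s\qquad(0\le s\le t).
\end{equation}
Next we read \eqref{model} as a heat equation for $\sigma_t$. By Jensen's inequality
and \eqref{past},
\begin{align*}
 \sigma_t(t)&=S(t)\sigma_1+\int_0^tS(s)\,p(\sigma(t-s))\dd s
 \ge-\nu+\int_0^tp\big(\sigma(t)+\nu s\big)\dd s\\
 &\ge-\nu+\frac{P(\sigma(t))-P(\min\sigma_0)}{\nu}.
\end{align*}
Thus $\sigma(x,\cdot)$ increases whenever $P(\sigma)>P(\min\sigma_0)+\nu^2$, and therefore
\[
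 P(\sigma(x,t))\le P(\min\sigma_0)+\nu^2 .
\]
This is a pointwise substitute for the conservation of energy in \eqref{toy}. It
separates $\sigma$ from zero exactly when $P(0^+)=\infty$.

For a bounded set $K$ the force has no sign, because the opposite wall pushes in
the wrong direction. A sign can be recovered near a contact point, provided that
$u$ is continuous there. The a priori estimates below are designed to give this
continuity.

\section{Global existence}\label{sec:global}

Set $\kappa=1-\alpha\le1$ and
\[
 h=g+(\lambda-\kappa)u,\qquad w=u_t+u,\qquad z=\kappa u-u_t-Au .
\]
As long as $u$ takes values in $K$, we have
$|h|\le h_0:=\|g\|_{L^\infty}+|\lambda-\kappa|R$. Equation \eqref{eq} can be written as
$(\partial_t+1)(\partial_t+A-\kappa)u=h-f(u)$. It is therefore equivalent to each of
the systems
\begin{alignat}{2}
 &u_t+u=w,\qquad&&w_t+Aw-\kappa w=h-f(u),\label{sys:w}\\
 &u_t+Au=\kappa u-z,\qquad&&z_t+z=f(u)-h.\label{sys:z}
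\end{alignat}
By \eqref{hp:data}, $w(0)\in V\cap L^\infty(\Omega)$ and $z(0)\in L^\infty(\Omega)$.
Subsections~\ref{sub:local} and~\ref{sub:est} use only \eqref{hp:F} and \eqref{hp:data}.

\subsection{Local solutions}\label{sub:local}

\begin{proposition}\label{prop:local}
There are a maximal time $T_*\in(0,\infty]$ and a function $u$ which, for every
$T<T_*$, is the unique strong solution on $[0,T]$. For such $T$, the functions $w$
and $z$ are bounded on $Q_T$, and $w$ is continuous on $\Ob\times(0,T]$. If
$T_*<\infty$, then $\inf_{\Ob\times[0,T_*)}\delta(u)=0$.
\end{proposition}

\begin{proof}
We write \eqref{sys:w} in the integral form
\begin{align}
 u(t)&=e^{-t}u_0+\int_0^te^{-(t-s)}w(s)\dd s,\label{duh:u}\\
 w(t)&=e^{\kappa(t-t_0)}S(t-t_0)w(t_0)
 +\int_{t_0}^te^{\kappa(t-s)}S(t-s)\big(h-f(u)\big)(s)\dd s,\label{duh:w}
\end{align}
with $t_0=0$. Let $w$ range over the ball of $L^\infty(Q_\tau)$ of radius
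$\|w(0)\|_\infty+1$. For small $\tau$, the function \eqref{duh:u} stays in the compact
convex set $\{y\in K:\delta(y)\ge\frac12\min\delta(u_0)\}$, where $f$ is bounded and
Lipschitz. For a possibly smaller $\tau$, the right hand side of \eqref{duh:w} is
then a contraction of the ball. The time $\tau$ depends on the initial data only
through $\|w(0)\|_\infty$ and $\min\delta(u_0)$.

The fixed point is continuous for $t>0$, so $u$ is continuous up to $t=0$. Since
$w(0)\in V$, parabolic regularity gives $w\in H^1(0,\tau;H)\cap L^2(0,\tau;D(A))$. As
$u_0\in D(A)$, it follows that $u$ is a strong solution. Two strong solutions take
values in a common compact subset of $K$, so they coincide by
\eqref{duh:u}, \eqref{duh:w} and Gr\"onwall's lemma. The boundedness of $z$ follows
from the second equation in \eqref{sys:z}.

If $T_*<\infty$ and $\inf\delta(u)>0$, then \eqref{duh:w} bounds $w$ on $Q_{T_*}$, and
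the solution can be continued beyond $T_*$.
\end{proof}

\subsection{Rigorous a priori estimates}\label{sub:est}

In this subsection $c$ depends only on $\Omega$, $K$, $F$, $\alpha$, $\lambda$ and
$\|g\|_{L^\infty}$. In particular, it is independent of time and of the initial
data. We define
\begin{gather*}
 E=|w|^2+\frac12|z|^2+3F(u),\qquad a=|w|^2+F(u),\\
 (M\psi)(t)=\int_0^te^{-(t-s)/4}\psi(s)\dd s,\qquad \Phi=Ma,\\
 m(t)=1+e^{-t/8}\|E(0)\|_\infty+\int_0^te^{-(t-s)/8}\|u_t(s)\|^2\dd s .
\end{gather*}

\begin{proposition}\label{prop:est}
For all $t,t'\in[0,T_*)$ and $\tau\in(0,1/8]$,
\begin{gather}
 \|E(t)\|_1+\|M(f(u)\cdot u)(t)\|_1+\|\Phi(t)\|_\infty\le c\,m(t),\label{est1}\\
 \|u(t)-u(t')\|_\infty\le c\,\tau^{1/2}\big(m(t)+m(t')\big)^{1/2}
 +c\,\tau^{-d/2}\|u(t)-u(t')\|.\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
Fix $T<T_*$. The functions $w$ and $z$ are bounded and belong to $H^1(0,T;H)$.
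The Gagliardo--Nirenberg inequality
$\|\nabla v\|_4^2\le c\|v\|_\infty\|v\|_{H^2}$, valid in every dimension, shows that
$|w|^2$ and $F(u)$ belong to $L^2(0,T;D(A))$. In the Dirichlet case we use here
that $F(0)=0$. The following computations thus hold almost everywhere.

By convexity, $A|w|^2\le2w\cdot Aw$ and $AF(u)\le f(u)\cdot Au$. From
\eqref{sys:w} and \eqref{sys:z} we obtain
\begin{align*}
 \partial_t|w|^2+A|w|^2&\le2\kappa|w|^2+2h\cdot w-2f(u)\cdot w,\\
 2\,\partial_tF(u)&=2f(u)\cdot w-2f(u)\cdot u,\\
 \partial_tF(u)+AF(u)&\le\kappa f(u)\cdot u-f(u)\cdot z,\\
 \tfrac12\partial_t|z|^2&=f(u)\cdot z-|z|^2-h\cdot z .
\end{align*}
In the sum, the terms $f(u)\cdot w$ and $f(u)\cdot z$ cancel. Since $\kappa\le1$ and
$f(u)\cdot u\ge0$, Young's inequality gives
\[
 E_t+Aa\le3|w|^2-f(u)\cdot u-\tfrac12|z|^2+\tfrac32h_0^2 .
\]
Using $F(u)\le f(u)\cdot u$, we deduce
\[
 E_t+\tfrac14E+\tfrac14f(u)\cdot u+Aa\le4|w|^2+2h_0^2 .
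\]
Integration in time yields, for every $t$ and almost everywhere in $\Omega$,
\begin{equation}\label{key}
 E(t)+\tfrac14M(f(u)\cdot u)(t)+A\Phi(t)\le e^{-t/4}E(0)+4M(|w|^2)(t)+8h_0^2 .
\end{equation}

We first integrate \eqref{key} over $\Omega$. Since $\Phi\ge0$, \eqref{kernel} gives
$\int_\Omega A\Phi=\lim_{s\downarrow0}s^{-1}\int_\Omega(\Phi-S(s)\Phi)\ge0$. Also,
$|w|\le|u_t|+R$. This proves the bound on the first two terms of \eqref{est1}.
Now $a\le E$, and $m(s)\le e^{(t-s)/8}m(t)$ for $s\le t$. Hence
\begin{equation}\label{PhiL1}
 \|\Phi(t)\|_1\le c\int_0^te^{-(t-s)/4}m(s)\dd s\le c\,m(t).
\end{equation}

Next, fix $t$ and omit it from the notation. Inequality \eqref{key} implies
$E+A\Phi\le4\Phi+cm$. We apply $S(s)$ and integrate over $s\in(0,1/8)$:
\[
 \Phi+\int_0^{1/8}S(s)E\dd s\le S(1/8)\Phi+\tfrac12\|\Phi\|_\infty+cm .
\]
The norm $\|\Phi\|_\infty$ is finite because $t<T_*$, and
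$\|S(1/8)\Phi\|_\infty\le c\|\Phi\|_1$. By \eqref{PhiL1} we conclude that
\begin{equation}\label{pot}
 \|\Phi\|_\infty+\Big\|\int_0^{1/8}S(s)E\dd s\Big\|_\infty\le cm ,
\end{equation}
which completes the proof of \eqref{est1}.

Finally, $Au=(1+\kappa)u-w-z$, so $|Au|^2\le c(1+E)$. The measure
$G(s,x,y)\dd y\dd s$ on $\Omega\times(0,\tau)$ has mass at most $\tau$. By the
Cauchy--Schwarz inequality and \eqref{pot},
\[
 |u-S(\tau)u|\le\int_0^\tau S(s)|Au|\dd s
 \le\tau^{1/2}\Big(\int_0^\tau S(s)|Au|^2\dd s\Big)^{1/2}\le c\,(\tau m)^{1/2}.
\]
We use this at the times $t$ and $t'$, and we estimate $S(\tau)(u(t)-u(t'))$ by
\eqref{kernel}. This gives \eqref{est2}.
\end{proof}

\subsection{Absence of contact}

We need a direction in which the force has a sign near a given point of
$\partial K$. At a corner, an arbitrary outer normal would not do.

\begin{lemma}\label{lem:geo}
Assume \eqref{hp:F} and \eqref{hp:B}.
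\begin{enumerate}
\item[\rm(a)] Let $y_*\in\partial K$, and let $p$ be as in \eqref{hp:B}. There are a
unit vector $\ell$ and numbers $\theta,r>0$ such that $\ell\cdot(y_*-y)>0$ for all
$y\in K$, and
\[
 \ell\cdot f(y)\ge\theta\,p\big(\ell\cdot(y_*-y)\big)\qquad\text{for all }y\in K\cap B_r(y_*).
\]
\item[\rm(b)] The sublevel sets of $F$ are compact subsets of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\calN=\{n:\ n\cdot(y_*-y)\ge0\text{ for all }y\in K\}$ be the normal cone.
It is nontrivial, and $n\cdot y_*\ge\rho_0|n|$ on $\calN$. Hence the convex hull of
the unit vectors of $\calN$ is a compact subset of $\calN\setminus\{0\}$. Let $n_0$ be
its element of least norm, and put $\ell=n_0/|n_0|$ and $\theta=|n_0|/2$. The
projection inequality gives $\ell\cdot n\ge2\theta$ for every unit vector
$n\in\calN$. Since $\ell\in\calN$, we also have $\ell\cdot(y_*-y)\ge\delta(y)>0$ on $K$.

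If $y_k\in K$ and $y_k\to y_*$, then $|f(y_k)|\to\infty$ by \eqref{hp:B}. Divide
$(f(y_k)-f(y))\cdot(y_k-y)\ge0$ by $|f(y_k)|$. This shows that every limit point of
$f(y_k)/|f(y_k)|$ lies in $\calN$. Therefore, for $y\in K$ close to $y_*$,
\[
 \ell\cdot f(y)\ge\theta|f(y)|\ge\theta\,p(\delta(y))\ge\theta\,p\big(\ell\cdot(y_*-y)\big).
\]

(b) Let $y_k\to y_*\in\partial K$ and fix a small $s_0>0$. Since
$\delta((1-s)y_k)\le\delta(y_k)+Rs$, relations \eqref{conv} and \eqref{hp:B} give, for
large $k$,
\[
 F(y_k)\ge\int_0^{s_0}f((1-s)y_k)\cdot y_k\dd s
 \ge\rho_0\int_0^{s_0}p\big(\delta(y_k)+Rs\big)\dd s-c\longrightarrow+\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
By Proposition~\ref{prop:local} and the identity $Au=(1+\kappa)u-w-z$, it suffices to
show that $T_*=\infty$. Suppose that $T_*<\infty$. From now on $C$ may depend on the
solution, but it stays bounded as time approaches $T_*$.

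\smallskip\noindent{\it Step 1: the contact point.}
By \eqref{energy} and Gr\"onwall's lemma, $\|u_t\|$ is bounded on $[0,T_*)$, and so is
$m$. From \eqref{est1} and \eqref{conv} we obtain
\begin{equation}\label{L1}
 \sup_{t<T_*}\|z(t)\|_1+\int_0^{T_*}\|f(u(t))\|_1\dd t\le C .
\end{equation}
By \eqref{est2}, $u(t)$ is Cauchy in $C(\Ob)$ as $t\uparrow T_*$. Thus $u$ extends
continuously to $\Ob\times[0,T_*]$, and Proposition~\ref{prop:local} provides
$x_*\in\Ob$ with $y_*:=u(x_*,T_*)\in\partial K$. In the Dirichlet case $x_*\in\Omega$,
because $u=0$ on $\partial\Omega$.

Take $\ell$, $\theta$, $r$ from Lemma~\ref{lem:geo}, and set
\[
 \sigma=\ell\cdot(y_*-u),\qquad\varphi=\ell\cdot f(u).
\]
Then $\sigma>0$ for $t<T_*$, and $\sigma(x_*,T_*)=0$. By continuity there are $\rho>0$
and $t_0\in(0,T_*)$ such that, with $D=\Omega\cap B_\rho(x_*)$,
\begin{equation}\label{sign}
 \varphi\ge\theta\,p(\sigma)\ge0\qquad\text{on }D\times[t_0,T_*).
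\end{equation}
Moreover, \eqref{kernel} gives
\begin{equation}\label{far}
 G(s,x_*,y)\le C\qquad\text{for all }s>0\text{ and }y\in\Omega\setminus D .
\end{equation}

\smallskip\noindent{\it Step 2: the averages of $\sigma$ are small.}
By \eqref{sys:z},
\[
 \ell\cdot z(t)=e^{-(t-t_0)}\ell\cdot z(t_0)+\int_{t_0}^te^{-(t-t')}(\varphi-\ell\cdot h)(t')\dd t'.
\]
Since $z(t_0)$ is bounded, \eqref{sign} implies $\ell\cdot z\ge-C$ on
$D\times[t_0,T_*)$. Outside $D$ we use \eqref{L1} and \eqref{far}. This yields
\[
 \big[S(s)(\ell\cdot z(t))\big](x_*)\ge-C\qquad\text{for all }s>0,\ t\in[t_0,T_*).
\]
Let $0<s\le T_*-t_0$. We apply Duhamel's formula to the first equation in
\eqref{sys:z} on $[T_*-s,t]$, take the $\ell$-component at $x_*$, and let
$t\uparrow T_*$. We find $C_1>0$ such that
\[
 \ell\cdot y_*\le\big[S(s)(\ell\cdot u(T_*-s))\big](x_*)+C_1s .
\]
Now $\ell\cdot y_*>0$ because $0\in K$, and the kernel has mass at most one. Hence
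\begin{equation}\label{small}
 \int_\Omega G(s,x_*,y)\,\sigma(y,T_*-s)\dd y\le C_1s .
\end{equation}

\smallskip\noindent{\it Step 3: the heat potential of the force is infinite.}
Applying $S(s)$ to a cutoff function equal to $1$ at $x_*$, we find
$s_0\in(0,T_*-t_0]$ such that $\int_DG(s,x_*,y)\dd y\ge3/4$ for $s\le s_0$. By
\eqref{small} and Chebyshev's inequality, the set
$\{y\in D:\sigma(y,T_*-s)\le4C_1s\}$ has measure at least $1/2$ with respect to
$G(s,x_*,y)\dd y$. As $p$ is nonincreasing, \eqref{sign} gives
\begin{equation}\label{infinite}
 \int_0^{s_0}\!\!\int_DG(s,x_*,y)\,\varphi(y,T_*-s)\dd y\dd s
 \ge\frac\theta2\int_0^{s_0}p(4C_1s)\dd s=+\infty .
\end{equation}

\smallskip\noindent{\it Step 4: conclusion.}
We take the $\ell$-component of \eqref{duh:w} at $x_*$. The terms containing
$w(t_0)$ and $h$ are bounded. So is the contribution of $f(u)$ on
$\Omega\setminus D$, by \eqref{L1} and \eqref{far}. Therefore
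\[
 \ell\cdot w(x_*,t)\le C-e^{-|\kappa|T_*}\int_{t_0}^t\!\int_DG(t-t',x_*,y)\,\varphi(y,t')\dd y\dd t'.
\]
The integrand is nonnegative. By Fatou's lemma and \eqref{infinite}, the integral
tends to $+\infty$ as $t\uparrow T_*$. By \eqref{duh:u}, the function
$\sigma(x_*,\cdot)$ is of class $C^1$ on $(0,T_*)$, and
\[
 \sigma_t(x_*,t)=\ell\cdot u(x_*,t)-\ell\cdot w(x_*,t)\longrightarrow+\infty
 \qquad\text{as }t\uparrow T_* .
\]
Thus $\sigma(x_*,\cdot)$ is positive and increasing just before $T_*$. This
contradicts $\sigma(x_*,T_*)=0$.
\end{proof}

\subsection{Further remarks}

For $p(s)=1/s$, the model \eqref{model} is invariant under
$\sigma\mapsto r^{-2}\sigma(rx,r^2t)$. A structure of size $r$ contributes only about
$r^d$ to $\|\sigma_t\|^2+\|\Delta\sigma\|^2$. The usual integral estimates are therefore
supercritical for the contact problem in every dimension, which is why a
pointwise argument is needed.

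We also record the limits of the method. Step 2 uses $z(t_0)\in L^\infty(\Omega)$,
and hence the boundedness of $\Delta u_0$. We make no claim for data having merely
finite energy, for which \cite{BRSS} remains the available theory. The separation
constant on a finite interval is obtained by contradiction and is not explicit.
Condition \eqref{hp:B} is shown to be necessary only for $N=1$. Finally, the proof
relies on the positivity of the heat kernel, so it covers neither the Lam\'e
system nor the equation without the term $\Delta u_t$.

\section{Large times, uniqueness and contact}\label{sec:more}

\begin{proof}[Proof of Theorem~\ref{teo:unif}]
By \eqref{energy}, $\calE(u,u_t)-(g,u)$ is nonincreasing, and it is bounded below
because $K$ is bounded. Hence $\|u_t\|$ is bounded and
$\int_0^\infty B(u_t,u_t)<\infty$. Using $\alpha>0$ or Poincar\'e's inequality, we get
$\int_0^\infty\|u_t\|^2<\infty$. Consequently $m(t)\to1$ as $t\to\infty$.

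By \eqref{est1} at time $t+1$ and the continuity of $u$, there is a constant $L$,
independent of the initial data, such that
\[
 \int_t^{t+1}F(u(x,s))\dd s\le L\qquad\text{for all }x\in\Ob\text{ and all large }t .
\]
Lemma~\ref{lem:geo}(b) shows that $\delta_*:=\min_{\{F\le L\}}\delta$ is positive. For
each $x$ there is thus a time $s\in[t,t+1]$ with $\delta(u(x,s))\ge\delta_*$. On the
other hand, $\sup_{s\in[t,t+1]}\|u(s)-u(t)\|\to0$. Letting first $t\to\infty$ and then
$\tau\downarrow0$ in \eqref{est2}, we obtain
\[
 \sup_{s\in[t,t+1]}\|u(s)-u(t)\|_\infty\longrightarrow0 .
\]
This proves the first assertion. Combined with Theorem~\ref{teo:main}, it shows that
$1/\delta(u)$ and $f(u)$ are bounded on $\Omega\times(0,\infty)$. Then $z$ is bounded by
\eqref{sys:z}. Formula \eqref{duh:w} with $t_0=t-1$ gives
$\|w(t)\|_\infty\le C\|w(t-1)\|+C\le C$. The bounds on $u_t$ and $\Delta u$ follow.
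\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:ws}]
The strong solution $u$ is a relaxed solution, by \eqref{energy} and convexity. Let
$v$ be another one and put $e=v-u$. Fix a time $t$ at which the defining
inequalities for $v$ hold, and set $\calR(\psi)=\calR_t(v;\psi)-\calR_t(u;\psi)$, that is,
\[
 \calR(\psi)=-(e_t(t),\psi(t))
 +\int_0^t\big[(e_t,\psi_t)-B(e_t,\psi)-(\nabla e,\nabla\psi)+\lambda(e,\psi)\big].
\]
Both $e$ and $u_t$ belong to $\calV$. Since $e(0)=0$,
\begin{equation}\label{ws1}
 (e_t(t),e(t))+\calR(e)\le\int_0^t\big(\|e_t\|^2+\lambda\|e\|^2\big).
\end{equation}

Next, we subtract \eqref{energy} from the energy inequality for $v$ and expand
around $u$. Dropping the nonnegative terms $\|\nabla e\|^2$, $B(e_t,e_t)$ and
$F(v)-F(u)-f(u)\cdot e$, we obtain
\[
 \frac12\|e_t(t)\|^2-\frac\lambda2\|e(t)\|^2
 \le-(u_t(t),e_t(t))-I(t)+\int_0^t\big[(g,e_t)-2B(u_t,e_t)\big],
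\]
where $I=(\nabla u,\nabla e)+(f(u)-\lambda u,e)$. We write $I(t)=\int_0^tI'$ and use
\eqref{eq} tested by $e_t$. The inequality becomes
\begin{equation}\label{ws2}
 \frac12\|e_t(t)\|^2-\frac\lambda2\|e(t)\|^2\le\calR(u_t)-\int_0^t(Df(u)u_t,e).
\end{equation}

Let $\delta_0=\min_{\Ob\times[0,T]}\delta(u)$, and choose $\varepsilon>0$ with
$\varepsilon\|u_t\|_{L^\infty(Q_T)}\le\delta_0/2$. Then $\eta=u+\varepsilon u_t$ takes values in a
compact subset of $K$. We use $v-s(v-\eta)$ as a test function in \eqref{VI}, divide
by $s$, and let $s\downarrow0$. The difference quotients of $F$ increase, and they are
bounded below by $F(v)-F(\eta)$. Monotone convergence gives
$\calR_t(v;v-\eta)\ge\int_0^t\!\int_\Omega f(v)\cdot(v-\eta)$. As $v-\eta=e-\varepsilon u_t$,
the sum of \eqref{ws1} and $\varepsilon$ times \eqref{ws2} yields
\begin{equation}\label{ws3}
 \frac\varepsilon2\|e_t(t)\|^2+(e_t(t),e(t))+\int_0^t\!\!\int_\Omega J
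 \le\frac{\varepsilon\lambda}2\|e(t)\|^2+\int_0^t\big(\|e_t\|^2+\lambda\|e\|^2\big),
\end{equation}
where
\[
 J=(f(v)-f(u))\cdot(e-\varepsilon u_t)+\varepsilon\,Df(u)u_t\cdot e .
\]

We claim that $J\ge-C|e|^2$. Where $|e|\le\delta_0/2$, this follows from the symmetry
of $Df$ and Taylor's formula on a compact subset of $K$. Where $|e|>\delta_0/2$, we
have $f(v)\cdot(v-\eta)\ge-F(\eta)\ge-C$, and the other terms of $J$ are bounded. This
proves the claim. Since $\|e(t)\|^2\le T\int_0^t\|e_t\|^2$, Young's inequality in
\eqref{ws3} now gives $\|e_t(t)\|^2\le C\int_0^t\|e_t\|^2$ for almost every $t$. Hence $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:contact}]
Let $u$ be the maximal solution of Proposition~\ref{prop:local}, with $\nu\ge2$.
Here $w(0)=\nu\chi$, so $u_t$ is continuous up to $t=0$. We claim that, for large $\nu$,
\begin{equation}\label{boot}
 \|u_t(s)-\nu\chi\|_\infty\le\nu/16\qquad\text{whenever }s\le2/\nu\text{ and }s<T_* .
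\end{equation}
The bound holds for small $s$. Suppose that it holds on $[0,t]$, where $t\le2/\nu$
and $t<T_*$. On this interval,
\begin{equation}\label{close}
 |u(y,s)-\nu s\chi(y)|\le1/8 ,
\end{equation}
and in particular $u\ge-1/8$. If $u(y,s)\ge1/2$ for some $s<t$, then
$\chi(y)\ge3/16$. Hence $u_t(y,\cdot)\ge\nu/8$ on $[0,t]$, and $u(y,t)<1$ implies
$u(y,s)\le1-\nu(t-s)/8$. Since $f$ is nondecreasing and $f(0)=0$, it follows that
\[
 \|f(u(s))\|_\infty\le\max_{[-1/2,1/2]}|f|+f\Big(1-\frac{\nu(t-s)}8\Big)\qquad(0\le s<t).
\]
Therefore, with $C$ independent of $\nu$,
\[
 \int_0^t\|f(u(s))\|_\infty\dd s\le\frac{C+8F(1^-)}{\nu}.
\]
We also have $\|e^{\kappa t}S(t)\chi-\chi\|_\infty\le Ct\le C/\nu$. Formula \eqref{duh:w}
and $|w-u_t|\le1$ then give $\|u_t(t)-\nu\chi\|_\infty\le C$. For $\nu>16C$ this improves
\eqref{boot} at time $t$, and the claim follows by continuity.

If $T_*>2/\nu$, then \eqref{close} at $s=2/\nu$ and at a maximum point of $\chi$ gives
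$u\ge15/8$, which is impossible. Thus $T_*\le2/\nu$. By \eqref{boot}, $u$ extends
continuously to $\Ob\times[0,T_*]$, and $u\ge-1/8$ there. Proposition~\ref{prop:local}
then shows that $\max_{\Ob}u(\cdot,T_*)=1$.
\end{proof}

\end{document}
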